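\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hF}{h_{\mathrm{F}^+}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Abar}{\overline{\mathfrak{A}}_n}

\begin{document}

\title{Heights, cusp forms and bad reduction of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Pazuki's lower bound for the Faltings height of an
abelian variety over a number field in terms of its primes of bad reduction.
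It consists in evaluating one Siegel cusp form, built from the theta constants
that do not vanish at the variety. Stable and unstable primes are treated
together, and a tower of exponentials in the dimension is replaced by a single
exponential.

\begin{center}
---------

\medskip
\textbf{Hauteurs, formes paraboliques et mauvaise r\'eduction des vari\'et\'es ab\'eliennes.}
\end{center}

\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte de l'in\'egalit\'e de Pazuki entre la hauteur de
Faltings d'une vari\'et\'e ab\'elienne et ses places de mauvaise r\'eduction,
avec de meilleures constantes. Il suffit d'\'evaluer une forme parabolique de
Siegel bien choisie.

\begin{center}
---------
\end{center}

\section{Introduction}

Throughout, $K$ is a number field, with degree $d$, discriminant $\Delta_K$ and
ring of integers $\OK$. To an abelian variety $A$ over $K$ we attach its Faltings
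height $\hF(A/K)$, normalized as in Definition \ref{def:height}, and the product
$N^0_{A/K}$ of the norms of its primes of bad reduction. Pazuki proved in
\cite[Theorem 1.1]{Paz15} that the first quantity controls the second. The
purpose of this note is to give a simple proof of his theorem, in the following
sharper form.

\begin{thm}\label{main}
Every abelian variety $A$ of dimension $g\geq1$ over $K$ satisfies
$$\hF(A/K)\geq c\,\frac1d\log N^0_{A/K}+c_0,
\qquad\text{with } c=2^{-16g-5}\text{ and } c_0=-24g^2.$$
\end{thm}

No assumption is made on the polarizations of $A$ or on its reduction. The
constants in \cite{Paz15} are $c=1/C$ and $c_0=-C$, where
$C=(12g)^{12g^{12g^{4g}}}$. Since $C\geq(12g)^{12g}\geq 2^{36g}$ exceeds both
$2^{16g+5}$ and $24g^2$, Theorem \ref{main} contains that statement, explicit
values included.

The original proof first treats jacobians, by the arithmetic Noether formula.
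It then draws a curve of controlled genus and height on $A$, over an extension
of controlled ramification, compares several heights, and removes a
semi-stability hypothesis by a base change. Pazuki and Widmer \cite{PaWi20}
turned this reduction to jacobians into a general method. Hindry and Pacheco
\cite{HiPa16} obtained an inequality of the same kind over function fields. In
the semi-stable case there is another route, through the formula of de Jong and
Shokrieh \cite{dJSh22} for the height of a theta divisor, which completes work
of Bost, Hindry, Autissier and Wagener. Gao and Gu \cite[\S8]{GaGu26} deduce from
it an explicit bound involving the component groups. That route rests on
non-archimedean uniformization and tropical theta functions. It gives finer
information at the semi-stable primes, which we do not recover; nor do we recover
the special constants for jacobians in \cite{Paz15}.

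Our argument imitates the case of elliptic curves, where one evaluates the cusp
form $2^8\Delta=(\theta_{00}\theta_{01}\theta_{10})^8$. A cusp form with integral
Fourier coefficients has bounded norm, and its value at $A$ is divisible by every
bad prime, semi-stable or not. The theorem follows as soon as this value is
non-zero and the weight and norm are under control. In higher dimension the
product of the even theta constants may vanish at $A$. We therefore discard the
factors that vanish, and sum what is left over its orbit under the symplectic
group. Only one term of the sum survives at $A$, and Lefschetz's embedding theorem
shows that the sum is a cusp form. The main external input is the algebraic theory
of Siegel modular forms over $\Z$ of Faltings and Chai \cite{FaCh90}. It plays the
part that the Tate curve plays in dimension one.

Two of these ideas are old. Measuring the height with modular forms goes back to
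Faltings \cite{Fa83}. Symmetrizing products of eighth powers of theta constants
goes back at least to Igusa \cite{Igu67}, and Bruinier and Raum
\cite[\S4]{BrRa24} use it to produce cusp forms without common zero in small
degree. What we add is a choice of characteristics that works in every degree,
with explicit weight and norm, and the remark that the same form detects the
unstable primes.

The two unconditional consequences drawn in \cite{Paz15} improve accordingly. In
the first, $v$ runs over the archimedean places of $K$, with local degree $d_v$.
The injectivity diameter $\rho(A_v,L_v)$ is the length of a shortest non-zero
period of $A_v$ for the Riemann form of $L_v$.

\begin{cor}\label{cor:diam}
If $L$ is an ample line bundle on an abelian variety $A/K$ of dimension $g\geq1$, then
$$\hF(A/K)\geq \frac{2^{-16g-5}}{17d}\log N^0_{A/K}
+\frac1{17d}\sum_{v\mid\infty}d_v\,\rho(A_v,L_v)^{-2}-4g^2.$$
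\end{cor}

\begin{cor}\label{cor:rank}
If $A/K$ is an abelian variety of dimension $g\geq1$, the rank $m_K$ of $A(K)$ satisfies
$$m_K\leq 2^{8g^2+16g+12}\,g^5d^3\max\{1,\hF(A/K),\log|\Delta_K|\}.$$
\end{cor}

Section \ref{sec:def} fixes the notation and states the known results we use.
In Section \ref{sec:lower} we construct the cusp form, estimate it at the
archimedean places and then at the finite places, and conclude.

\section{Definitions}\label{sec:def}

\subsection{The Faltings height}

Let $A/K$ have dimension $g$, and let $\mathcal A$ be its N\'eron model over $\OK$.
For a smooth group scheme $G$ of relative dimension $g$ with zero section
$\varepsilon$, we write $\omega_G=\varepsilon^*\Omega^g_G$. Each embedding
$\sigma\colon K\to\C$ gives a norm on the invertible $\OK$-module
$\omega_{\mathcal A}$, and hence on its tensor powers, by
$$\|s\|_\sigma^2=\frac1{(2\pi)^{2g}}\Big|\int_{A_\sigma(\C)}s\wedge\overline s\,\Big|.$$

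\begin{defin}\label{def:height}
The height $\hF(A/K)$ is the Arakelov degree of $\omega_{\mathcal A}$ divided by
$d$. Thus, for every $w\geq1$ and every non-zero
$s\in\omega_{\mathcal A}^{\otimes w}$,
\begin{equation}\label{eq:degree}
wd\,\hF(A/K)=\log\#\big(\omega_{\mathcal A}^{\otimes w}/s\OK\big)
-\sum_{\sigma\colon K\to\C}\log\|s\|_\sigma .
\end{equation}
\end{defin}

This is the normalization of \cite{Paz15}. The height is additive in products. The
dual variety $\check A$ satisfies $\hF(\check A/K)=\hF(A/K)$, whatever the
reduction of $A$, by Raynaud \cite[Corollaire 2.1.3]{Ray85}; see also
\cite[Theorem 1.1]{Suz25}.

A prime $\p$ is of good reduction if $\mathcal A$ is an abelian scheme at $\p$, and
of bad reduction otherwise. For good reduction it is enough that the identity
component of the fibre $\mathcal A_\p$ be proper \cite[\S7.4, Theorem 5]{BLR90}.

\subsection{Modular forms and theta constants}

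Let $n\geq2$. We write $\mathfrak H_n$ for the Siegel upper half-space, $Y$ for the
imaginary part of $\tau\in\mathfrak H_n$, $e_n$ for the last basis vector of $\Z^n$,
and $M[x]={}^txMx$. The matrix $\tau$ defines a lattice
$\Lambda_\tau=\Z^n+\tau\Z^n$ and a principally polarized abelian variety
$A_\tau=\C^n/\Lambda_\tau$.

For $\gamma\in\Gamma=\mathrm{Sp}_{2n}(\Z)$ with $n\times n$ blocks $\gamma_{ij}$,
put $j(\gamma,\tau)=\det(\gamma_{21}\tau+\gamma_{22})$. A modular form of even
weight $w$ is a holomorphic function $f$ on $\mathfrak H_n$ with
$f(\gamma\tau)=j(\gamma,\tau)^wf(\tau)$ for all $\gamma\in\Gamma$. It has a Fourier
expansion $f(\tau)=\sum_T\alpha(T)e^{2\pi i\tr(T\tau)}$ over the half-integral
positive semi-definite matrices $T$, and $\alpha({}^tUTU)=\alpha(T)$ for
$U\in\mathrm{GL}_n(\Z)$. It is a cusp form if $\alpha(T)=0$ whenever $T$ is
singular. Its norm is the $\Gamma$-invariant function
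$$\|f\|(\tau)=(2^n\det Y)^{w/2}\,|f(\tau)|.$$

A characteristic is a pair $m=(a,b)\in\{0,1\}^n\times\{0,1\}^n$; there are $4^n$ of
them. We set
$$\theta_m(\tau,z)=\sum_{x\in\Z^n+a/2}\exp\big(\pi i\,\tau[x]+\pi i\,{}^tx(2z+b)\big),
\qquad \theta_m(\tau)=\theta_m(\tau,0).$$
We need three classical facts.

\begin{itemize}
\item[(T1)] (Transformation formula, \cite[Chapter V, \S1]{Igu72}.) For each
$\gamma\in\Gamma$ there is a permutation $m\mapsto\gamma m$ of the characteristics
such that $\theta_{\gamma m}(\gamma\tau)^8=j(\gamma,\tau)^4\,\theta_m(\tau)^8$ for
all $m$ and $\tau$.
\item[(T2)] (Lefschetz, \cite[Chapter II, Theorem 1.3]{Mum83}.) For each $\tau$, the
map $z\mapsto(\theta_m(\tau,z))_m$ defines an embedding of $\C^n/2\Lambda_\tau$ in
$\mathbb P^{4^n-1}$.
\item[(T3)] (Siegel, \cite[Chapter V, \S4]{Igu72}.) Each $\Gamma$-orbit contains a
point $\tau$ such that $Y[\nu]\geq\sqrt3/2$ for all non-zero $\nu\in\Z^n$.
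\end{itemize}

\subsection{Modular forms over the integers}

Let $\mathfrak A_n$ be the moduli stack over $\Z$ of principally polarized abelian
varieties of dimension $n\geq2$. Part (a) below is in
\cite[Theorem IV.5.7]{FaCh90}. Part (b) is the Koecher principle together with the
$q$-expansion principle, see \cite[Chapter V, \S1]{FaCh90}.

\begin{thm}[Faltings--Chai]\label{FC}\leavevmode
\begin{itemize}
\item[(a)] There is a smooth proper Deligne--Mumford stack $\Abar$ over $\Z$ in which
$\mathfrak A_n$ is the complement of a divisor $D$ with normal crossings relative to
$\Z$. The universal abelian scheme extends to a semi-abelian scheme $G$ over $\Abar$.
\item[(b)] If $f$ is a modular form of weight $w$ with Fourier coefficients in $\Z$,
there is a section $s_f\in H^0(\Abar,\omega_G^{\otimes w})$ whose value at each
$A_\tau$ is
$$f(\tau)\,\big((2\pi i)^n\,dz_1\wedge\dots\wedge dz_n\big)^{\otimes w}.$$
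If $f$ is a cusp form, $s_f$ vanishes along $D_\C$.
\end{itemize}
\end{thm}

As $D$ is flat over $\Z$, its generic fibre is dense in it. The section attached to a
cusp form therefore vanishes at every point of $D$, in every characteristic.

\section{A lower bound for the Faltings height}\label{sec:lower}

\subsection{Construction of a cusp form}

For $\tau\in\mathfrak H_n$, let $S(\tau)$ be the set of characteristics $m$ such that
$\theta_m(\tau)\neq0$.

\begin{lem}\label{lem:support}
Every set $S(\tau)$ contains a characteristic $(a,b)$ with $a_n=1$.
\end{lem}

\begin{proof}
The series gives $\theta_m(\tau,e_n)=(-1)^{a_n}\theta_m(\tau,0)$. If the lemma failed
at $\tau$, we would have $\theta_m(\tau,e_n)=\theta_m(\tau,0)$ for all $m$. As
$e_n\notin2\Lambda_\tau$, this contradicts (T2).
\end{proof}

Fix $\tau_0\in\mathfrak H_n$ and let $k=\#S(\tau_0)$, so that $1\leq k\leq4^n$. Define
\begin{equation}\label{eq:f}
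\mathcal S=\{S(\gamma\tau_0)\mid\gamma\in\Gamma\},
\qquad f=\sum_{S\in\mathcal S}\ \prod_{m\in S}\theta_m^8 .
\end{equation}
By (T1) we have $S(\gamma\tau)=\gamma S(\tau)$. Hence the finite set $\mathcal S$ is
permuted by each $\gamma\in\Gamma$, and all its members have $k$ elements.

\begin{prop}\label{prop:form}
The function $f$ is a cusp form of weight $w=4k\leq4^{n+1}$ with Fourier coefficients
in $\Z$, and $f(\tau_0)\neq0$.
\end{prop}

\begin{proof}
Since $\Gamma$ permutes $\mathcal S$, (T1) shows that $f$ is modular of weight $4k$. A
member of $\mathcal S$ other than $S(\tau_0)$ has the same cardinality as $S(\tau_0)$,
so it contains some $m$ with $\theta_m(\tau_0)=0$. Thus
$f(\tau_0)=\prod_{m\in S(\tau_0)}\theta_m(\tau_0)^8\neq0$.

Up to the factor $i^{\,{}^tab}$, which disappears in the eighth power, $\theta_m(\tau)$
is a series $\sum_x\pm e^{\pi i\tau[x]}$. Multiplying out, we see that the Fourier
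coefficients $\alpha(T)$ of $f$ are integers, and that only matrices
$T=\frac12\sum_{l=1}^{8k}x_l\,{}^tx_l$ occur. By Lemma \ref{lem:support}, in each such
sum some $x_l$ has its last coordinate in $\frac12+\Z$. Hence $\alpha(T)=0$ if
$T_{nn}=0$. If $T$ is any singular half-integral matrix, choose
$U\in\mathrm{GL}_n(\Z)$ with last column in the kernel of $T$. Then
$({}^tUTU)_{nn}=0$, so $\alpha(T)=\alpha({}^tUTU)=0$.
\end{proof}

\subsection{Archimedean places}

\begin{prop}\label{prop:arch}
The form \eqref{eq:f} satisfies $\|f\|(\tau)\leq e^{3n^2w}$ for all
$\tau\in\mathfrak H_n$.
\end{prop}

\begin{proof}
By invariance we may take $\tau$ as in (T3). Put $t=(\det Y)^{1/n}$. Minkowski's first
theorem gives a primitive $\nu\in\Z^n$ with $Y^{-1}[\nu]\leq n/t$. The action of
$\mathrm{GL}_n(\Z)\subset\Gamma$ preserves $t$ and the inequality in (T3), so we may
assume $\nu=e_n$. By Cauchy--Schwarz, $x_n^2\leq Y^{-1}[e_n]\,Y[x]$ for all
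$x\in\mathbb R^n$, and therefore
\begin{equation}\label{eq:far}
Y[x]\geq \frac t{4n}\qquad\text{if } x_n\in\tfrac12+\Z .
\end{equation}

Tile $\mathbb R^n$ by the standard half-open cubes of side $(2n)^{-1/2}$. Their squared
diameter is $1/2<\sqrt3/2$, so each contains at most one of the points $Y^{1/2}x$ with
$x\in\Z^n+a/2$. Bounding $e^{-\pi|u|^2/2}$ on each cube by its supremum, and comparing
the resulting series with an integral, we get
\begin{equation}\label{eq:pack}
\sum_{x\in\Z^n+a/2}e^{-\pi Y[x]/2}
\leq\Big(2\sum_{l\geq0}e^{-\pi l^2/(4n)}\Big)^n
\leq(2+2\sqrt n)^n\leq(4\sqrt n)^n .
\end{equation}
Now $|\theta_m(\tau)|\leq\sum_xe^{-\pi Y[x]}$, so \eqref{eq:far} and \eqref{eq:pack} give
$$|\theta_m(\tau)|\leq(4\sqrt n)^n\ \text{ for all }m,\qquad
|\theta_m(\tau)|\leq(4\sqrt n)^n\,e^{-\pi t/(8n)}\ \text{ if }a_n=1.$$

The sum \eqref{eq:f} has at most $4^{nk}$ terms. By Lemma \ref{lem:support}, each term
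has a factor $\theta_m^8$ with $a_n=1$. Hence
$$\|f\|(\tau)\leq(2t)^{2nk}\,4^{nk}\,(4\sqrt n)^{8nk}\,e^{-\pi t/n}
=\Big(2^{10}n^2\,t\,e^{-\pi t/(2n^2k)}\Big)^{2nk}.$$
For all $t>0$ one has $t\,e^{-\pi t/(2n^2k)}\leq2n^2k/(\pi e)\leq n^2k/4$. Since
$4n\leq3^n$ and $k\leq4^n$, the last bracket is at most
$(4n)^4k\leq324^n\leq e^{6n}$. Thus $\|f\|(\tau)\leq e^{12n^2k}=e^{3n^2w}$.
\end{proof}

\subsection{Bad reduction places}

Let $B/K$ be a principally polarized abelian variety of dimension $n$, with N\'eron
model $\mathcal B$, and let $\xi\colon\Spec K\to\mathfrak A_n$ be the corresponding
point. For a modular form $f$ of weight $w$ with integral Fourier coefficients, put
$$f(B)=\xi^*s_f\in\omega_{\mathcal B}^{\otimes w}\otimes K.$$
Suppose that $B_\sigma\simeq A_\tau$ as polarized varieties. The form
$(2\pi i)^ndz_1\wedge\dots\wedge dz_n$ has squared norm $2^n\det Y$, so
\begin{equation}\label{eq:norm}
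\|f(B)\|_\sigma=\|f\|(\tau).
\end{equation}

\begin{prop}\label{prop:finite}
Let $f$ be a cusp form of weight $w>0$ with Fourier coefficients in $\Z$. Then $f(B)$
belongs to $\omega_{\mathcal B}^{\otimes w}$, and it belongs to
$\p\,\omega_{\mathcal B}^{\otimes w}$ for every prime $\p$ of bad reduction of $B$.
\end{prop}

\begin{proof}
Fix any prime $\p$. Since $\Abar$ is proper, the valuative criterion
\cite[Theorem 4.19]{DeMu69} provides a discrete valuation ring $R$ dominating
$\mathcal O_{K,\p}$, with fraction field $K'$, such that $\xi_{K'}$ extends to
$\eta\colon\Spec R\to\Abar$. The semi-abelian scheme $G_R=\eta^*G$ has generic fibre
$B_{K'}$, so it is the identity component of the N\'eron model of $B_{K'}$ over $R$
\cite[\S7.4, Proposition 3]{BLR90}. Let $\mathcal B^0$ be the identity component of
$\mathcal B$. By the N\'eron mapping property, the identity of $B_{K'}$ extends to a
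homomorphism $u\colon\mathcal B^0\otimes R\to G_R$. It induces a map
$u^*\colon\omega_{G_R}\to\omega_{\mathcal B}\otimes R$ of free $R$-modules of rank one,
and
$$f(B)=(u^*)^{\otimes w}(\eta^*s_f)\in\omega_{\mathcal B}^{\otimes w}\otimes R.$$
As $f(B)$ is defined over $K$ and $R\cap K=\mathcal O_{K,\p}$, it is integral at $\p$.

Suppose that $f(B)\notin\p\,\omega_{\mathcal B}^{\otimes w}$, so that $f(B)$ generates
$\omega_{\mathcal B}^{\otimes w}\otimes R$. Then $\eta^*s_f$ is a generator and $u^*$
is an isomorphism. The first fact implies that the closed point of $\Spec R$ does not
map to $D$, so the special fibre of $G_R$ is an abelian variety. The second implies
that, on the special fibres, $u$ is bijective on Lie algebras. It is then an isogeny
between these connected groups, and in particular a finite morphism. Hence
$\mathcal B^0_\p$ is proper, and $B$ has good reduction at $\p$.
\end{proof}

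We can now put the two estimates together.

\begin{prop}\label{prop:pp}
Every principally polarized abelian variety $B/K$ of dimension $n\geq2$ satisfies
$$\hF(B/K)\geq\frac1{4^{n+1}d}\log N^0_{B/K}-3n^2.$$
\end{prop}

\begin{proof}
Let $\tau_0$ be a period matrix of $B$ at one embedding of $K$, and let $f$ be the form
\eqref{eq:f}. By Proposition \ref{prop:form} and \eqref{eq:norm}, the element $s=f(B)$
is non-zero. By Proposition \ref{prop:finite}, it lies in
$\omega_{\mathcal B}^{\otimes w}$ and
$\#(\omega_{\mathcal B}^{\otimes w}/s\OK)\geq N^0_{B/K}$. By Proposition
\ref{prop:arch} and \eqref{eq:norm}, $\log\|s\|_\sigma\leq3n^2w$ for every $\sigma$. So
\eqref{eq:degree} gives
$$wd\,\hF(B/K)\geq\log N^0_{B/K}-3n^2wd,$$
and it remains to divide by $wd$ and use $w\leq4^{n+1}$.
\end{proof}

\subsection{Reducing to the principally polarized case}

\begin{proof}[Proof of Theorem \ref{main}]
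As in \cite{Paz15}, we use Zarhin's trick \cite{Zar85}: the variety
$B=(A\times\check A)^4$, of dimension $n=8g$, has a principal polarization defined over
$K$. We have $\hF(B/K)=8\hF(A/K)$. N\'eron models commute with products, so every bad
prime of $A$ is bad for $B$. Proposition \ref{prop:pp} therefore yields
$$8\,\hF(A/K)\geq\frac1{2^{16g+2}\,d}\log N^0_{A/K}-192g^2.\qedhere$$
\end{proof}

The corollaries are deduced as in \cite{Paz15}, from two further published results. We
quote both in the form given there.

\begin{proof}[Proof of Corollary \ref{cor:diam}]
The matrix lemma of Gaudron and R\'emond \cite[Th\'eor\`eme 1.1]{GaRe14} gives
$$16\,\hF(A/K)\geq\frac1d\sum_{v\mid\infty}d_v\,\rho(A_v,L_v)^{-2}-39g.$$
Add this to Theorem \ref{main}, divide by $17$, and note that $24g^2+39g\leq68g^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
R\'emond's descent bound \cite[Th\'eor\`eme 5.1]{Rem10} gives
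$$m_K\leq4g^3d^22^{8g^2}\log N^0_{A/K}
+gd\,2^{8g^2}\big(\log|\Delta_K|+g^2d^2\log16\big).$$
Let $H$ be the maximum in the statement. Theorem \ref{main} gives
$\log N^0_{A/K}\leq25g^2\,2^{16g+5}dH$, whence
$$m_K\leq2^{8g^2}g^5d^3H\,(100\cdot2^{16g+5}+4)\leq2^{8g^2+16g+12}g^5d^3H.\qedhere$$
\end{proof}

\end{document}
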